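\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\sfH}{\mathsf H}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title{Rigidity of real spectra in $\PT$-symmetric waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

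\begin{abstract}
We determine when the planar $\PT$-symmetric Robin waveguide has real spectrum. If the coupling function has bounded variation and takes one constant value outside a bounded interval, then the spectrum is real only if the function is constant. Every other such coupling, however weak and for every width of the strip, produces infinitely many non-real eigenvalues. They lie next to high thresholds, where a state trapped in one transversal mode leaks into modes of the opposite type. The proof combines a signed flux identity, envelopes that touch the Fourier transform of the coupling, and a sum rule for Herglotz functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a self-adjoint involution in a Hilbert space. The spectrum of a closed operator $T$ with $T=JT^*J$ is symmetric about the real axis, but it takes a sign condition to place it on the axis. Spectral points of \emph{definite type} are real, and they stay real under small perturbations with the same symmetry; see \cite{AJT,LS}. Where spectra of positive and negative type overlap, this protection is lost. It is then often easy to find \emph{some} perturbation that creates non-real spectrum. It is much harder to tell whether a \emph{given} operator has any.

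Here we decide this for the $\PT$-symmetric waveguide of Borisov and Krej\v{c}i\v{r}\'{\i}k \cite{BK08}. It is the operator $\sfH_\alpha=-\Delta$ in the strip $\R\times(-a,a)$ with the boundary condition
\begin{equation}\label{eq:bc}
\partial_yu+\ii\alpha(x)u=0\qquad\text{for } y=\pm a,
\end{equation}
where the coupling function $\alpha$ is real. For constant $\alpha=\alpha_0$ the spectrum is a half-line $[\mu_0,\infty)$. Lotoreichik and Siegl \cite{LS} showed that it is of positive type below the second threshold $\mu_1$ and of no definite type from $\mu_1$ on. They deduced that compact parts of $[\mu_0,\mu_1)$ stay real under small perturbations, and that non-real eigenvalues do not accumulate there under localized ones. This leaves the basic question about the model: for which $\alpha$ is the \emph{whole} spectrum real?

Let $\alpha$ have bounded variation and be equal to $\alpha_0$ outside a bounded interval. We prove that, for all $a>0$ and $\alpha_0\in\R$,
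\begin{equation}\label{eq:main}
\sigma(\sfH_\alpha)\subset\R\quad\Longleftrightarrow\quad \alpha=\alpha_0\ \text{ almost everywhere}.
\end{equation}
More precisely, if $\alpha$ is not constant, then:
\begin{enumerate}[(i)]
\item $\sfH_\alpha$ has infinitely many non-real eigenvalues;
\item such eigenvalues occur next to infinitely many of the thresholds $(\pi n/2a)^2$, with imaginary parts of size at least $e^{-o(\sqrt n)}$;
\item $\sfH_\alpha$ is not similar to a self-adjoint operator, so no interval of weak couplings or small widths forms a phase of unbroken symmetry.
\end{enumerate}
The exact statement is Theorem~\ref{thm:main}. It is a property of pure gain and loss: Proposition~\ref{prop:repulsive} shows that a repulsive real part in the boundary coefficient restores real spectrum at weak coupling. Perturbations without compact support, such as Gaussians, are not covered.

The rigorous literature on \eqref{eq:bc} concerns low energies or an asymptotic regime. The essential spectrum is real, and so are the weakly coupled eigenvalues below it \cite{BK08,No}. Thin strips are treated in \cite{BK12,Bo2}. Non-real eigenvalues were observed numerically in \cite{KT}, and collisions of eigenvalues are analysed in \cite{Bo1}. The closest result we know is \cite{BZZ}. It describes the eigenvalues and resonances that emerge from one fixed threshold as a localized non-self-adjoint perturbation tends to zero; the outcome depends on the signs of certain coefficients. In our setting the perturbation is fixed and arbitrary, and we show that the signs cannot be unfavourable at all high thresholds. Odd couplings are no exception, contrary to a statement in \cite{BK08}; see Remark~\ref{rem:odd}.

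A variation of $\alpha$ acts on a high transversal mode as a weak attractive potential. We find the resulting state by the rank-one reduction used for weakly coupled bound states \cite{Si}. The state radiates into the lower modes, and it becomes a non-real eigenvalue if modes of the opposite type carry more flux than modes of its own type. This effect is familiar from embedded eigenvalues of negative Krein signature \cite{Gr,CPV}. There are two difficulties. For smooth $\alpha$ both fluxes are smaller than every power of $n$. We compare them in a weighted space fitted to $\alpha$, an idea taken from the study of gaps of Hill operators \cite{DM,Po}, with weights chosen in the manner of P\'olya peaks. For rough $\alpha$ the attraction may fail at a given threshold, and a sum rule is needed to find thresholds where it holds.

\subsection{Notations and basic concepts}
We write $\jb t:=1+|t|$ and $\wh\phi(z):=\int_\R e^{-\ii zx}\phi(x)\dd x$. Scalar products are linear in the first entry, and $\|\cdot\|$ without a subscript is the $L^2$-norm. The letters $C$ and $c$ denote positive constants. They may depend on $\alpha$ and on the exponent $\gamma$ in Assumption~\ref{hyp}, but not on the parameters $n,\kappa,\rho,P,N$ below. An isolated eigenvalue of $T=JT^*J$ is of positive (negative) type if $(Jf,f)$ is positive (negative) for all its eigenvectors $f$. For the waveguide, $J$ is the reflection $y\mapsto-y$.

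\section{Envelopes and Herglotz functions}\label{sec:tools}

We prepare one tool for each of the two difficulties. Neither refers to the waveguide.

\begin{hyp}\label{hyp}
The function $\beta\in L^\infty(\R;\R)$ is supported in $[-R,R]$ and does not vanish almost everywhere. For a fixed $\gamma\in[1,2]$ we have $\wh\beta(p)=O(|p|^{-\gamma})$ as $p\to\pm\infty$.
\end{hyp}

Every non-zero real function of bounded variation with compact support satisfies this with $\gamma=1$. For $\rho\in[0,1]$ and $P\ge2$ put
\[
E_{\rho,P}(t):=\jb t^{-\gamma}e^{-\rho\min\{|t|,P\}},\qquad E_0(t):=\jb t^{-\gamma}.
\]
Since $\min\{|t|,P\}$ is subadditive, each $E=E_{\rho,P}$ satisfies
\begin{align}
E(u)&\le E(t)\,\jb{u-t}^\gamma e^{\rho\min\{|u-t|,P\}},\label{eq:E1}\\
E(t-u)E(u)&\le CE(t)\big(\jb u^{-1}+\jb{t-u}^{-1}\big).\label{eq:E2}
\end{align}
We call $E$ an \emph{envelope with constant} $A\ge1$ if
\[
|\wh\beta(t+\ii y)|\le AE(t),\qquad t\in\R,\ |y|\le2 .
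\]

\begin{lem}\label{lem:env}
Let Assumption~\ref{hyp} hold.
\begin{enumerate}[\upshape(i)]
\item $E_0$ is an envelope.
\item If $\wh\beta(p)=o(|p|^{-\gamma})$, then there are $B>0$ and a sequence of pairs $(\rho,P)$ with $\rho\to0$ and $P\to\infty$ such that $|\wh\beta(P)|=BE_{\rho,P}(P)$ and $E_{\rho,P}$ is an envelope with constant $A=P^{o(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $|\wh\beta|\le BE$ on $\R$. The function $e^{\pm\ii Rz}\wh\beta(z)$ is bounded for $\pm\Im z>0$. Hence the logarithm of its modulus is dominated by the Poisson integral of its boundary values. By \eqref{eq:E1}, for $0<|y|\le2$,
\[
\log\frac{|\wh\beta(t+\ii y)|}{BE(t)}\le2R+\frac{|y|}\pi\int_\R\frac{\gamma\log\jb u+\rho\min\{|u|,P\}}{u^2+y^2}\dd u\le C+C\rho\log P .
\]
With $\rho=0$ this gives (i). It also reduces (ii) to finding pairs for which $|\wh\beta|\le BE_{\rho,P}$ on $\R$, with equality at $P$.

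The function $b(p):=\jb p^\gamma|\wh\beta(p)|$ is even and continuous, and it tends to zero at infinity. Put $B:=e\max b$ and
\[
\varrho(p):=\frac1p\log\frac B{b(p)}\in[1/p,\infty],\qquad p>0 .
\]
We have $\inf\varrho=0$. Otherwise $\wh\beta$ would decay exponentially, and $\beta$ would be real analytic with compact support. There are arbitrarily large $L$ with $b(L)=\max_{p\ge L}b(p)$. Let $P$ minimize $\varrho$ on $(0,L]$, and put $\rho:=\varrho(P)$. Then $b(p)\le Be^{-\rho p}$ on $[0,L]$, with equality at $P$, and $b(p)\le b(L)\le Be^{-\rho P}$ for $p\ge L$. As $L\to\infty$, we have $\rho\to0$ and $P\ge1/\rho\to\infty$.
\end{proof}

The next statement says that a concentrated piece of the measure forces a decaying Herglotz function into the second quadrant.

\begin{prop}\label{prop:herglotz}
There is an absolute constant $C_0$ with the following property. Let $\omega$ be an even positive measure on $\R$ with $\int\jb t^{-1}\dd\omega(t)<\infty$, and let
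\[
h(z):=\int_\R\frac{\dd\omega(t)}{t-z-\ii},\qquad \Im z>-1 .
\]
Suppose that $N\ge2$, $1\le\ell\le N$ and $\tau>0$ satisfy
\begin{enumerate}[\upshape(a)]
\item $\omega([N,N+1])>2\tau$;
\item $\omega([N,N+\ell])>C_0\,\tau\sqrt{N\ell}\,\log^2N$;
\item $|h(z)|\le\tau N|z|^{-1/4}$ for $|z|\ge N^4$, $\Im z\ge0$.
\end{enumerate}
Then there is $x\in[N,N^4]$ with $\Re h(x)<-\tau$ and $\Im h(x)>\tau$.
\end{prop}

\begin{proof}
Assume that there is no such $x$. We first show that
\begin{equation}\label{eq:trap}
\Re h(x)\ge-C\tau\log N,\qquad x\in[N,N^4],
\end{equation}
where $C$ is absolute. This is clear if $\Im h(x)>\tau$. Otherwise let $x_1$ be the supremum of those $t\in[N,x]$ for which $\Im h(t)>\tau$. By (a), $t=N$ is one of them. By continuity, $\Re h(x_1)\ge-\tau$. On $[x_1,x]$ we have $\Im h\le\tau$, so $\omega([t-1,t+1])\le2\tau$ for $t\in[x_1,x]$. With $k(u):=u/(1+u^2)$,
\[
\Re h(x)-\Re h(x_1)=\int_\R\big(k(t-x)-k(t-x_1)\big)\dd\omega(t).
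\]
The function $k$ decreases on $(-\infty,-1]$ and on $[1,\infty)$, so the integrand is non-negative outside $[x_1-1,x+1]$. The integral over this interval is $O(\tau\log N)$. This proves \eqref{eq:trap}.

Let $X:=N+\ell$, and take the branch of $\sqrt{z^2-X^2}$ in the upper half-plane that behaves like $z$ at infinity. By (c) and Cauchy's theorem, the integral of $h(z)/\sqrt{z^2-X^2}$ over $\R$ vanishes. Since $h(-t)=-\ov{h(t)}$, its real part gives the sum rule
\[
\int_0^X\frac{\Im h(t)}{\sqrt{X^2-t^2}}\dd t=-\int_X^\infty\frac{\Re h(t)}{\sqrt{t^2-X^2}}\dd t .
\]
By \eqref{eq:trap} and (c), the right side is at most $C\tau\log^2N$. The left side is at least
\[
\frac1{\sqrt{3N\ell}}\int_N^X\Im h(t)\dd t\ge\frac{\pi}{4\sqrt{3N\ell}}\,\omega([N,X]).
\]
For large $C_0$ this contradicts (b).
\end{proof}

\section{Application: $\PT$-symmetric waveguides}

In Subsections~\ref{ssec:unpert} and~\ref{ssec:threshold} we attach a number $\kappa_n$ to each high even threshold. It yields a non-real eigenvalue whenever it lies in the open fourth quadrant. Subsections~\ref{ssec:regular} and~\ref{ssec:rough} show that this happens infinitely often, and Subsection~\ref{ssec:concl} collects the results.

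\subsection{Definition of the waveguide}

\begin{dfn}\label{def:H}
Let $a>0$, $\Omega:=\R\times(-a,a)$ and $\alpha\in L^\infty(\R;\R)$. We denote by $\sfH_\alpha$ the m-sectorial operator in $L^2(\Omega)$ associated with the form
\begin{equation}\label{eq:form}
H^1(\Omega)\ni u\mapsto\|\nabla u\|^2+\ii\int_\R\alpha(x)\big(|u(x,a)|^2-|u(x,-a)|^2\big)\dd x .
\end{equation}
\end{dfn}

This is the operator $\sfH^\Omega_{\ii\alpha}$ of \cite[Def.~3.1]{LS}. It commutes with $u(x,y)\mapsto\ov{u(x,-y)}$, so its eigenvalues come in conjugate pairs. A dilation reduces every width to $a=\pi/2$. Until Subsection~\ref{ssec:concl} we therefore take
\[
a=\pi/2,\qquad\alpha=\alpha_0+\beta,
\]
with $\alpha_0\in\R$ and with $\beta$ as in Assumption~\ref{hyp}.

\subsection{The unperturbed operator}\label{ssec:unpert}

On the boundary, the homogeneous waveguide is described by the following meromorphic matrix function of $w=K^2$:
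\begin{equation}\label{eq:G}
G(w):=\frac1{w-\alpha_0^2}\begin{pmatrix}-K\cot\frac{\pi K}2&\alpha_0\\[2pt] \alpha_0&-K\tan\frac{\pi K}2\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:BS}
Let $\lambda\notin\R$, and let $\phi,\psi\in L^2(\R;\C^2)$ be non-zero with
\[
\wh\psi(p)=G(\lambda-p^2)\wh\phi(p),\qquad\phi_1=\beta\psi_2,\qquad\phi_2=\beta\psi_1 .
\]
Then $\lambda$ is an eigenvalue of $\sfH_\alpha$.
\end{lem}

\begin{proof}
Put $K^2=\lambda-p^2$. Since $G(\lambda-p^2)=O(\jb p^{-1})$, we have $\psi\in H^1(\R;\C^2)$. Define $u$ through its Fourier transform in $x$,
\[
\wh u(p,y):=\wh\psi_1(p)\frac{\cos Ky}{\cos\frac{\pi K}2}+\ii\,\wh\psi_2(p)\frac{\sin Ky}{\sin\frac{\pi K}2}.
\]
Then $0\ne u\in H^1(\Omega)$ and $-\Delta u=\lambda u$. Let $\Lambda_1$ and $\Lambda_2$ be the Fourier multipliers $-K\tan\frac{\pi K}2$ and $K\cot\frac{\pi K}2$. At $y=\pm a$ we have $u=\psi_1\pm\ii\psi_2$ and $\partial_yu=\pm\Lambda_1\psi_1+\ii\Lambda_2\psi_2$. Thus \eqref{eq:bc} is equivalent to
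\[
\begin{pmatrix}\Lambda_1&-\alpha_0\\-\alpha_0&-\Lambda_2\end{pmatrix}\psi=\begin{pmatrix}\beta\psi_2\\\beta\psi_1\end{pmatrix}.
\]
The matrix on the left has the symbol $G(\lambda-p^2)^{-1}$, so \eqref{eq:bc} holds. Integration by parts in $y$ now gives $\sfH_\alpha u=\lambda u$.
\end{proof}

Fix an integer $m_0>|\alpha_0|+1$, and put $c_m:=\frac4\pi\,m^2/(m^2-\alpha_0^2)>0$ for $m\ge m_0$. The partial fraction expansions of $\tan$ and $\cot$ give
\begin{equation}\label{eq:pf}
G(w)=\diag\Bigg(\sum_{\substack{m\ge m_0\\ m\text{ even}}}\frac{c_m}{m^2-w},\ -\sum_{\substack{m\ge m_0\\ m\text{ odd}}}\frac{c_m}{m^2-w}\Bigg)+r(w).
\end{equation}
Here $r$ is a symmetric matrix of real rational functions that vanish at infinity and have real poles. The sign $(-1)^m$ in \eqref{eq:pf} is the type of the transversal eigenvalue $m^2$; cf.~\cite[Prop.~3.4]{LS}.

\subsection{The threshold equation}\label{ssec:threshold}

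From now on $n$ is a large even integer, and
\begin{gather*}
\lambda=n^2-\kappa^2,\q\!\quad|\kappa|\le\tfrac12,\qquad s_m:=n^2-m^2,\\
\delta_n:=n^{-1/2}\log n,\qquad\eps_n:=\big(n^{-1/2-\gamma}+n^{-2}\big)\log n .
\end{gather*}
Note that $|s_m|\ge n|n-m|$. Let $\Gamma$ be the polygonal line through $-\infty+\ii$, $-3+\ii$, $-1-\ii$ and $+\infty-\ii$, in this order. For $q\in\Gamma$ we write $t:=\Re q$. The estimates of $G$ on $\Gamma$ that we need are proved in the Appendix.

For an envelope $E$, let $X_E$ be the Banach space of those $\phi\in L^2(\R)$ that are supported in $[-R,R]$ and satisfy
\[
\|\phi\|_E:=\sup_{|\Im z|\le1}\frac{|\wh\phi(z)|}{E(\Re z)}<\infty .
\]
As a set, $X_E$ does not depend on $(\rho,P)$. We have $\|\phi\|\le C\|\phi\|_E$. We look for $\phi=(\phi_1,\phi_2)\in X_E^2$ such that
\begin{equation}\label{eq:system}
\begin{gathered}
\phi_1=\beta\psi_2,\qquad\phi_2=\beta\psi_1,\qquad\text{where}\\
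\psi(x):=\begin{pmatrix}e^{\kappa x}\\0\end{pmatrix}+\frac1{2\pi}\int_\Gamma e^{\ii qx}G(\lambda-q^2)\wh\phi(q)\dd q .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:solve}
For large $n$, the system \eqref{eq:system} has a unique solution, which is holomorphic in $\kappa$. If $E$ is an envelope with constant $A$, and $A^2\delta_n$ is sufficiently small, then
\begin{equation}\label{eq:solbounds}
\|\phi_1\|_E\le CA^2\delta_n,\qquad\|\phi_2\|_E\le CA,\qquad\|\phi_2-\beta e^{\kappa x}\|_E\le CA^3\delta_n .
\end{equation}
\end{lem}

\begin{proof}
Define $T_{jk}$ on $X_E$ by
\[
\wh{T_{jk}f}(z):=\frac1{2\pi}\int_\Gamma\wh\beta(z-q)\,G_{jk}(\lambda-q^2)\wh f(q)\dd q .
\]
Then \eqref{eq:system} reads
\[
\phi_1=T_{21}\phi_1+T_{22}\phi_2,\qquad\phi_2=\beta e^{\kappa x}+T_{11}\phi_1+T_{12}\phi_2 .
\]
By \eqref{eq:E2} and Lemma~\ref{lem:G}\,(i), $T_{11}$ has norm at most $CA$, and the other three operators have norms at most $CA\delta_n$. All four are holomorphic in $\kappa$. The Fourier transform of $\beta e^{\kappa x}$ is $\wh\beta(z+\ii\kappa)$, so $\|\beta e^{\kappa x}\|_E\le CA$. In the norm $\delta_n^{-1/2}\|\phi_1\|_E+\|\phi_2\|_E$, the linear part of the system has norm at most $CA\delta_n^{1/2}$. This gives unique solvability and $\|\phi_2\|_E\le CA$. The other two bounds follow from the two equations. The choice $E=E_0$ is admissible for all large $n$.
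\end{proof}

Put $\nu(q):=q^2\wh\beta(q)\wh\beta(-q)$. On the real line $\nu(q)=q^2|\wh\beta(q)|^2$ is bounded and non-negative. Let
\[
g(s):=\frac1{2\pi}\int_\R\frac{\nu(q)}{q^2-s}\dd q,\qquad s\notin[0,\infty).
\]
For large $|s|$ with $\Im s>0$ or $s<0$, we may replace $\R$ by $\Gamma$. For large $s>0$ we use the integral over $\Gamma$ as the definition, so that $g(s)=g(s+\ii0)$. Lemma~\ref{lem:channel} and the symmetry $g(\ov s)=\ov{g(s)}$ for non-real $s$ give, for large $|s|$,
\begin{equation}\label{eq:g}
|g(s)|+|s|^{1/2}|g'(s)|\le C\big(|s|^{1/2-\gamma}+|s|^{-1}\big)\log|s| .
\end{equation}

\begin{prop}\label{prop:kappa}
For large even $n$, the equation
\begin{equation}\label{eq:root}
2\kappa=c_n\,\wh\phi_1(-\ii\kappa)
\end{equation}
has exactly one solution $\kappa_n$ with $|\kappa_n|<1/4$. It satisfies $|\kappa_n|\le C\eps_n$ and
\begin{equation}\label{eq:kappa}
\kappa_n=-\frac8{\pi^2}\sum_{\substack{m\ge m_0\\ m\text{ odd}}}\frac{g(s_m)}{s_m}+O(\delta_n\eps_n).
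\end{equation}
If $\Re\kappa_n>0>\Im\kappa_n$, then $n^2-\kappa_n^2$ is a non-real eigenvalue of $\sfH_\alpha$.
\end{prop}

\begin{proof}
We use the envelope $E_0$. By the first equation of the system, \eqref{eq:solbounds} and Lemma~\ref{lem:G}\,(ii),
\begin{gather*}
\wh\phi_1(-\ii\kappa)=M(\kappa)+O(\delta_n\eps_n),\qquad|M(\kappa)|\le C\eps_n,\qquad\text{where}\\
M(\kappa):=\frac1{2\pi}\int_\Gamma\wh\beta(-q-\ii\kappa)\,G_{22}(\lambda-q^2)\,\wh\beta(q+\ii\kappa)\dd q .
\end{gather*}
Rouch\'e's theorem yields a unique root $\kappa_n$, and $|\kappa_n|\le C\eps_n$. By Cauchy's estimate, $M(\kappa_n)=M(0)+O(\eps_n^2)$. By \eqref{eq:G22} and Lemma~\ref{lem:channel},
\[
M(0)=-\sum_{\substack{m\ge m_0\\ m\text{ odd}}}c_m\frac{g(s_m)}{s_m}+O(\delta_n\eps_n).
\]
Finally, $c_m=4/\pi+O(m^{-2})$. By \eqref{eq:g}, replacing $c_n$ and all $c_m$ by $4/\pi$ costs $O(\delta_n\eps_n)$; treat $m\le n/2$ and $m>n/2$ separately. This proves \eqref{eq:kappa}.

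Now let $\kappa=\kappa_n$ and $\Re\kappa>0$. Put $G^\circ(w):=G(w)-\diag\big(c_n/(n^2-w),0\big)$. The only pole of $(q^2+\kappa^2)^{-1}$ between $\R$ and $\Gamma$ is $-\ii\kappa$. Hence
\[
\frac1{2\pi}\int_\Gamma\frac{e^{\ii qx}\wh\phi_1(q)}{q^2+\kappa^2}\dd q+\frac{e^{\kappa x}\wh\phi_1(-\ii\kappa)}{2\kappa}=\int_\R\frac{e^{-\kappa|x-x'|}}{2\kappa}\phi_1(x')\dd x' .
\]
Together with \eqref{eq:root}, this turns the definition of $\psi$ into
\begin{equation}\label{eq:psi}
\psi(x)=\begin{pmatrix}c_n\\0\end{pmatrix}\int_\R\frac{e^{-\kappa|x-x'|}}{2\kappa}\phi_1(x')\dd x'+\frac1{2\pi}\int_\Gamma e^{\ii qx}G^\circ(\lambda-q^2)\wh\phi(q)\dd q .
\end{equation}
If also $\Im\kappa<0$, then $\Im\lambda>0$. The poles of $G^\circ(\lambda-q^2)$ then lie in the open first and third quadrants and satisfy $|q|^2\ge n$. So $\Gamma$ can be moved back to $\R$, and $\wh\psi=G(\lambda-p^2)\wh\phi$. Since $\phi\ne0$ by \eqref{eq:root}, Lemma~\ref{lem:BS} applies.
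\end{proof}

For smooth $\beta$, the error in \eqref{eq:kappa} is far larger than $\Im\kappa_n$. The sign of $\Im\kappa_n$ is then read off from the following flux identity.

\begin{lem}\label{lem:flux}
Suppose that $\Re\kappa_n>0$, and let $\phi$ solve \eqref{eq:system} for $\kappa=\kappa_n$. Put $\mu:=\Re(n^2-\kappa_n^2)$ and $p_m:=\sqrt{\mu-m^2}$. Then
\begin{align*}
\Big(\frac\pi2+o(1)\Big)\Im\kappa_n={}&\sum_{\substack{m_0\le m<n\\ m\text{ even}}}\frac{c_m}{4p_m}\sum_\pm|\wh\phi_1(\pm p_m)|^2-\sum_{\substack{m_0\le m<n\\ m\text{ odd}}}\frac{c_m}{4p_m}\sum_\pm|\wh\phi_2(\pm p_m)|^2\\
&+O\Big(n^{-1}\max_\pm\max_{|z\mp n|\le1}|\wh\phi(z)|^2\Big).
\end{align*}
\end{lem}

\begin{proof}
Write $\kappa=\kappa_n$. The number $\int\psi\cdot\ov\phi\dd x=\int\beta(\psi_1\ov{\psi_2}+\psi_2\ov{\psi_1})\dd x$ is real. By \eqref{eq:psi},
\begin{equation}\label{eq:balance}
0=c_n\iint\Im\Big(\frac{e^{-\kappa|x-x'|}}{2\kappa}\Big)\phi_1(x')\ov{\phi_1(x)}\dd x'\dd x+\Im Q(\lambda),
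\end{equation}
where
\[
Q(\lambda'):=\frac1{2\pi}\int_\Gamma G^\circ(\lambda'-q^2)\wh\phi(q)\cdot\ov{\wh\phi(\ov q)}\dd q .
\]
On the support of $\phi_1$, the kernel in \eqref{eq:balance} equals $-\Im\kappa/(2|\kappa|^2)+O(|\Im\kappa|)$. By \eqref{eq:solbounds} with $E=E_0$ and by \eqref{eq:root}, we have $\|\phi_1\|=O(\delta_n)$ and $\int\phi_1=(2\kappa/c_n)(1+O(\delta_n))$. The first term of \eqref{eq:balance} is therefore $-(\pi/2+o(1))\Im\kappa$.

By Lemma~\ref{lem:G}\,(i), $Q$ is holomorphic and bounded for $|\lambda'-n^2|<1/4$, uniformly in $n$. Since $|\Im\lambda|\le2|\kappa||\Im\kappa|$, it follows that $Q(\lambda)=Q(\mu)+o(|\Im\kappa|)$.

To compute $\Im Q(\mu)$, insert \eqref{eq:pf}. The terms with $m>n$ are real. For $m<n$,
\[
\Im\frac1{2\pi}\int_\Gamma\frac{\wh\phi_j(q)\ov{\wh\phi_j(\ov q)}}{q^2-p_m^2}\dd q=\frac1{4p_m}\sum_\pm|\wh\phi_j(\pm p_m)|^2 .
\]
The complex conjugate of the term with $r$ is the same integral taken over $\ov\Gamma$. Its imaginary part is thus a sum of residues at poles within $O(1/n)$ of $\pm n$. We estimate these residues on the circles $|q\mp n|=1$, where $|r(\mu-q^2)|\le C/n$.
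\end{proof}

\subsection{Regular couplings}\label{ssec:regular}

\begin{prop}\label{prop:regular}
Let $\gamma\in(3/2,2]$ and $\wh\beta(p)=o(|p|^{-\gamma})$. Then
\begin{equation}\label{eq:kappa-reg}
\kappa_n=\frac{\|\beta'\|^2}{2n^2}(1+o(1)),
\end{equation}
and $\Im\kappa_n\le-e^{-o(\sqrt n)}$ along a sequence of even $n$.
\end{prop}

\begin{proof}
We have $\frac1{2\pi}\int_\Gamma\nu=\|\beta'\|^2$. Lemma~\ref{lem:channel} with $b=2\gamma-4>-1$ gives
\[
sg(s)+\|\beta'\|^2=\frac1{2\pi}\int_\Gamma\frac{q^2\nu(q)}{q^2-s}\dd q\to0\qquad\text{as }s\to\pm\infty .
\]
By dominated convergence, with $j=n-m$,
\[
n^2\sum_{\substack{m\ge m_0\\ m\text{ odd}}}\frac1{s_m^2}\to\sum_{j\in2\mathbb Z+1}\frac1{4j^2}=\frac{\pi^2}{16}.
\]
Since $\delta_n\eps_n=o(n^{-2})$, \eqref{eq:kappa-reg} follows from \eqref{eq:kappa}. In particular $\Re\kappa_n>0$ for large $n$, and Lemma~\ref{lem:flux} is available.

Let $(\rho,P)$ run through the sequence of Lemma~\ref{lem:env}\,(ii), and put $E=E_{\rho,P}$. Let $n$ be the smallest even integer with $2n-2\ge P^2$. Then $A=n^{o(1)}$, so \eqref{eq:solbounds} holds for this envelope. Moreover,
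\[
0\le p_{n-1}-P\le3/P,\qquad p_m\ge\max\big\{P,\ cP\sqrt{n-m}\big\}\quad\text{for }m_0\le m<n .
\]

\emph{The nearest mode of opposite type.} By \eqref{eq:solbounds} and Cauchy's estimate for $\wh\beta'$,
\[
\wh\phi_2(p_{n-1})=\wh\beta(p_{n-1}+\ii\kappa_n)+O\big(A^3\delta_nE(P)\big)=\wh\beta(P)+o(E(P)).
\]
Since $|\wh\beta(P)|=BE(P)$, the sum over odd $m$ in Lemma~\ref{lem:flux} is at least $cE(P)^2/P$.

\emph{The remaining terms.} For $m<n$ we have $E(p_m)\le CE(P)(n-m)^{-\gamma/2}$. By \eqref{eq:solbounds}, the sum over even $m$ is at most
\[
CA^4\delta_n^2\,\frac{E(P)^2}P\sum_{j\ge1}j^{-1/2-\gamma}=o\Big(\frac{E(P)^2}P\Big).
\]
The error term is at most $CA^2E(P)^2/n$, which is also $o(E(P)^2/P)$.

Therefore $\Im\kappa_n\le-cE(P)^2/P$. As $\rho\to0$, we have $E(P)=e^{-o(P)}$, and $P\sim\sqrt{2n}$.
\end{proof}

\subsection{Rough couplings}\label{ssec:rough}

For $\gamma\le3/2$ the error in \eqref{eq:kappa} is harmless, but both the real and the imaginary part of the main term may oscillate with $n$.

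\begin{prop}\label{prop:rough}
Let $\gamma\in[1,3/2)$, and suppose that $|\wh\beta(P)|\ge P^{-\gamma-1/10}$ for arbitrarily large $P$. Then for infinitely many even $n$,
\[
\Re\kappa_n\ge cn^{-5/2},\qquad\Im\kappa_n\le-cn^{-5/2}.
\]
\end{prop}

\begin{proof}
Fix such a large $P$, and put $N:=(P^2+1)/2$. In this proof $j$ denotes an odd integer of either sign. Define
\[
h(z):=\sum_{|j|\le N/2}\frac1{2j}\,g\big(2j(z+\ii)-j^2\big)=\sum_{|j|\le N/2}\frac1{8\pi j^2}\int_\R\frac{\nu(q)\dd q}{t_j(q)-z-\ii},
\]
where $t_j(q):=(q^2+j^2)/(2j)$. This function has the form required in Proposition~\ref{prop:herglotz}. The measure $\omega$ is the sum of the images of $(8\pi j^2)^{-1}\nu(q)\dd q$ under the maps $t_j$. It is even because $t_{-j}=-t_j$.

\emph{Step 1: comparison with $\kappa_n$.} Let $x\in[N,N^4]$, and let $n$ be even with $|n-x|\le1$. We claim that
\begin{equation}\label{eq:compare}
\Big|n\kappa_n+\frac8{\pi^2}h(x)\Big|\le CN^{-\gamma}\log^2N .
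\end{equation}
Multiply \eqref{eq:kappa} by $n$ and write $m=n-j$, so that $s_m=2jn-j^2$. The error term becomes $O(n^{-\gamma}\log^2n)$. By \eqref{eq:g} and $\gamma\ge1$,
\[
|g(s_m)|\le Cn^{1/2-\gamma}|j|^{-1/2}\log(n|j|).
\]
Since $n/|s_m|\le1/|j|$, the terms with $|j|>N/2$ contribute $O(N^{-\gamma}\log N)$. For $|j|\le N/2$ we have
\[
\frac n{s_m}=\frac1{2j}+\frac1{2(2n-j)},
\]
and the second fraction contributes $O(N^{-\gamma}\log N)$ as well. It remains to replace $n$ by $x+\ii$ in the argument of $g$. This moves the argument by $O(|j|)$, within a region where $|g'|\le C(n|j|)^{-\gamma}\log(n|j|)$. The total cost is
\[
C\sum_{|j|\le N/2}(n|j|)^{-\gamma}\log(n|j|)\le CN^{-\gamma}\log^2N ,
\]
and \eqref{eq:compare} follows.

\emph{Step 2: the hypotheses of Proposition~\ref{prop:herglotz}.} Take $\ell:=P$ and $\tau:=P^{1/10-2\gamma}$. By Lemma~\ref{lem:env}\,(i) and Cauchy's estimate, $|\wh\beta'(p)|\le C\jb p^{-\gamma}$. Hence $\nu\ge\frac14P^{9/5-2\gamma}$ on $[P,P+cP^{-1/10}]$. The map $t_1$ sends this interval into $[N,N+P]$, and it sends $[P,P+1/(2P)]$ into $[N,N+1]$. Thus
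\[
\omega([N,N+1])\ge cP^{4/5-2\gamma},\qquad\omega([N,N+P])\ge cP^{17/10-2\gamma}.
\]
Since $\tau\sqrt{N\ell}\le P^{16/10-2\gamma}$, conditions (a) and (b) hold for large $P$. For $|z|\ge N^4$ with $\Im z\ge0$, summing \eqref{eq:g} over $j$ gives $|h(z)|\le C|z|^{1/2-\gamma}\log|z|$. Therefore
\[
|z|^{1/4}|h(z)|\le CN^{3-4\gamma}\log N\le\tau N,
\]
which is (c).

We obtain $x\in[N,N^4]$ with $\Re h(x)<-\tau$ and $\Im h(x)>\tau$. The right side of \eqref{eq:compare} is $o(\tau)$. So an even $n$ nearest to $x$ satisfies $n\Re\kappa_n\ge c\tau$ and $n\Im\kappa_n\le-c\tau$. Finally, $\tau\ge P^{-3}\ge cn^{-3/2}$, and $n\to\infty$ as $P\to\infty$.
\end{proof}

\subsection{Spectral conclusions for the perturbed waveguide}\label{ssec:concl}

We return to an arbitrary width and write $k_n:=\pi n/(2a)$.

\begin{thm}\label{thm:main}
Let $a>0$ and $\alpha_0\in\R$. Let $\beta$ be a real function of bounded variation with compact support, and put $\alpha=\alpha_0+\beta$. Then $\sigma(\sfH_\alpha)\subset\R$ if and only if $\beta=0$ almost everywhere.

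If $\beta\ne0$, then for infinitely many even $n$ the operator $\sfH_\alpha$ has a pair of non-real eigenvalues $\lambda_n,\ov{\lambda_n}$, with
\begin{enumerate}[\upshape(i)]
\item $\lambda_n=k_n^2+O(n^{-3}\log^2n)$ and $\Im\lambda_n\ge e^{-o(\sqrt n)}$;
\item $\lambda_n=k_n^2-\dfrac{\|\beta'\|^4}{4k_n^4}(1+o(1))$ if, in addition, $\beta\in H^2(\R)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\beta=0$ the spectrum is a real half-line \cite[Lem.~3.5]{LS}. Let $\beta\ne0$. After a dilation we may take $a=\pi/2$. Put
\[
\gamma_*:=\sup\{\gamma':\wh\beta(p)=O(|p|^{-\gamma'})\}.
\]
Bounded variation gives $\wh\beta(p)=O(|p|^{-1})$, so $\gamma_*\in[1,\infty]$.

If $\gamma_*>3/2$, then Proposition~\ref{prop:regular} applies with any $\gamma\in(3/2,\min\{2,\gamma_*\})$. This case includes $\beta\in H^2(\R)$.

If $\gamma_*\le3/2$, take $\gamma:=\max\{1,\gamma_*-1/20\}$. Then Assumption~\ref{hyp} holds, $\gamma<3/2$ and $\gamma+1/10>\gamma_*$. So Proposition~\ref{prop:rough} applies.

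In both cases $\Re\kappa_n>0>\Im\kappa_n$ for infinitely many even $n$. By Proposition~\ref{prop:kappa}, $\lambda_n:=n^2-\kappa_n^2$ is an eigenvalue, and $\Im\lambda_n=2\Re\kappa_n\,|\Im\kappa_n|$. Item (i) follows from $|\kappa_n|\le C\eps_n$ and the lower bounds in the two propositions. Item (ii) follows from \eqref{eq:kappa-reg}.
\end{proof}

\begin{remark}\label{rem:odd}
Reality of the point spectrum is asserted in \cite{BK08} for odd, compactly supported Lipschitz couplings; see also \cite{KT}. Theorem~\ref{thm:main} is incompatible with that assertion. An eigenfunction satisfies
\[
\Im\lambda\,\|u\|^2=\int_\R\alpha(x)\big(|u(x,a)|^2-|u(x,-a)|^2\big)\dd x ,
\]
and for odd $\alpha$ the operator commutes with the rotation $(x,y)\mapsto(-x,-y)$. This symmetry does not make the right side vanish. If $u$ is even or odd under the rotation, the two boundary terms add up to $2\int\alpha|u(x,a)|^2\dd x$.
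\end{remark}

The definition in \cite{LS} also allows boundary coefficients with a real part. The last result shows that Theorem~\ref{thm:main} does not extend to them.

\begin{prop}\label{prop:repulsive}
Let $v,\beta\in L^\infty(\R;\R)$ have compact support, with $\int v>0$. In \eqref{eq:form}, replace the coefficients $\pm\ii\alpha$ of $|u(x,\pm a)|^2$ by $\eps(v\pm\ii\beta)$. For all sufficiently small $\eps>0$, the associated operator has real spectrum.
\end{prop}

\begin{proof}
Let $a=\pi/2$, and let both supports lie in $[-R,R]$. The resolvent differs from that of the Neumann Laplacian by a compact operator \cite[Prop.~3.7]{LS}. Hence any spectral point $\lambda\notin\R$ is an eigenvalue. Let $u$ be an eigenfunction, $U:=(u(\cdot,a),u(\cdot,-a))$ and $W:=\diag(v+\ii\beta,v-\ii\beta)$. Let $\mathbf e_m\in\R^2$ be the boundary values of the $m$-th normalized transversal Neumann mode. Its two entries have the same square $d_m\in\{1/\pi,2/\pi\}$. Expanding $u$ in these modes, we find
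\[
U=-\eps\sum_{m\ge0}\mathbf e_m\,(-\partial_x^2+m^2-\lambda)^{-1}(\mathbf e_m\cdot WU).
\]

Let $n\ge0$ minimize $|\lambda-n^2|$, and write $\lambda=n^2-\kappa^2$ with $\Re\kappa>0$. Compress the resolvents to $L^2(-R,R)$. The $m$-th has norm at most $C|m^2-n^2|^{-1/2}$ for $m\ne n$, and at most $2m^{-2}$ for $m\ge2n+2$. The kernel of the $n$-th differs from $1/(2\kappa)$ by at most $R$. Consequently, on $(-R,R)$,
\[
(1+\eps\mathcal RW)U=\theta\,\mathbf e_n,\qquad\theta:=-\frac\eps{2\kappa}\int\mathbf e_n\cdot WU\dd x,
\]
where the operator $\mathcal R$ is bounded uniformly in $\lambda$. For small $\eps$ we have $\theta\ne0$, since otherwise $WU=0$ and $u=0$. Solving for $U$ and inserting the result into the definition of $\theta$ gives
\[
2\kappa=-\eps\Big(2d_n\int v\dd x+O(\eps)\Big),
\]
uniformly in $\lambda$. For small $\eps$ this contradicts $\Re\kappa>0$.
\end{proof}

\appendix
\section{Estimates on the contour $\Gamma$}

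We keep the notation of Subsection~\ref{ssec:threshold}. On $\Gamma$ we have $|q|\ge1$, and $|\mathrm dq|\le\sqrt2\dd t$.

\begin{lem}\label{lem:channel}
Let $b>-1$. If $\Im s\ge-1/2$ and $|s|$ is large, then $|q^2-s|\ge c|s|^{1/2}$ on $\Gamma$, and
\[
\int_\Gamma\frac{\jb t^{-b}}{|q^2-s|}\,|\mathrm dq|\le C_b\big(|s|^{-(1+b)/2}+|s|^{-1}\big)\log|s| .
\]
\end{lem}

\begin{proof}
The points $\pm\sqrt s$ have distance at least $1/2$ from $\Gamma$. Factorizing $q^2-s$, we get
\[
|q^2-s|\ge c\,\big\langle|t|-|s|^{1/2}\big\rangle\big(|t|+|s|^{1/2}\big).
\]
Now split the integral at $|t|=\frac12|s|^{1/2}$ and at $|t|=2|s|^{1/2}$.
\end{proof}

\begin{lem}\label{lem:G}
Let $n$ be large and even, $|\kappa|\le1/2$, and write $G_{jk}=G_{jk}(n^2-\kappa^2-q^2)$.
\begin{enumerate}[\upshape(i)]
\item All entries are bounded on $\Gamma$, uniformly in $n$ and $\kappa$, and
\[
\sup_{u\in\R}\int_\Gamma\frac{|G_{jk}|}{\jb{u-t}}\,|\mathrm dq|\le\begin{cases}C,&j=k=1,\\ C\delta_n,&\text{otherwise}.\end{cases}
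\]
\item $\displaystyle\int_\Gamma E_0(t)^2\big(|G_{21}|+|G_{22}|\big)\,|\mathrm dq|\le C\eps_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\zeta:=q^2+\kappa^2$ and $K^2:=n^2-\zeta$ with $\Re K\ge0$. On $\Gamma$, $|\zeta|$ is comparable to $\jb t^2$.

(i) For $|t|\le\sqrt n$ we have $K=n-\frac\zeta{2n}(1+O(1/n))$, so that $c\jb t^2/n\le|K-n|\le3/5$. Since $n$ is even, \eqref{eq:G} gives $|G_{11}|\le C\jb t^{-2}$, and the other entries are $O(1/n)$.

For $|t|\ge\sqrt n$ we have
\[
\Im K^2\ge|t|,\qquad|K|^2\ge c\big(|t|+|n^2-t^2|\big)\ge cn .
\]
Thus $|\Im K|\ge|t|/(2|K|)$. Both $|\tan\frac{\pi K}2|$ and $|\cot\frac{\pi K}2|$ are at most $C(1+|\Im K|^{-1})$. Hence $|G_{jk}|\le C(|K|^{-1}+|t|^{-1})$. This is at most $Cn^{-1/2}$, and at most $C/|t|$ for $|t|\ge2n$. Integration gives (i).

(ii) Since $n$ is even, $G_{22}(n^2)=0$. We subtract this value in \eqref{eq:pf}. The function $r(w)$ is holomorphic in $1/w$ near infinity, and $|n^2-\zeta|\ge cn$ on $\Gamma$. Therefore
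\begin{equation}\label{eq:G22}
G_{22}(n^2-\zeta)=-\sum_{\substack{m\ge m_0\\ m\text{ odd}}}\frac{c_m\,\zeta}{s_m(\zeta-s_m)}+O\Big(\frac{|\zeta|}{n^2|\zeta-n^2|}\Big).
\end{equation}
Apply Lemma~\ref{lem:channel} with $b=2\gamma-2$ to each term, and use $|s_m|\ge n|n-m|$. The integral of $E_0^2|G_{22}|$ is then at most
\[
C\sum_{j\ge1}\big((nj)^{-1/2-\gamma}+(nj)^{-2}\big)\log(nj)\le C\eps_n .
\]
For $G_{21}=\alpha_0/(n^2-\alpha_0^2-\zeta)$, the same lemma with $b=2\gamma$ gives $O(n^{-2}\log n)$.
\end{proof}

\end{document}
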